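\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\innerp}[1]{\langle {#1} \rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[On the tightness of Gaussian wavelet frames]{On the tightness of wavelet frames derived from a Gaussian function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Xu \cite{ShenXu} showed, by comparison with the B-spline framelets of \cite{RonShen97}, that Gaussian derivatives of orders $1,\ldots,m$ generate a dyadic wavelet frame when $m$ is large, with frame bounds satisfying $B/A-1=O((\ln m)^{5/2}m^{-1/2})$. We determine how tight a frame built from the first $m$ derivatives of a Gaussian can be. Over all widths of the Gaussian and all finite sets of generators in the span of these derivatives, the infimum of $B/A-1$ has the exact order $\kappa^m$, where $\kappa=0.05689\ldots$ is a quotient of theta constants. This order is attained by explicit multiples of the odd Hermite functions, and also by a single generator. Multiples of the derivatives themselves already give $O((3/5)^m)$. For the system of Shen and Xu, we prove the frame property for every $m\geq 2$, find the optimal frame bounds up to $O(m^{-2})$, and show that the uniform distance to the B-spline framelets has the exact order $m^{-3/2}$.
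\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the tightness of wavelet frames generated by derivatives of a Gaussian function. We first fix the notation. A finite set $\Psi\subset L_2(\R)$ generates the {\em wavelet system}
$$
X(\Psi):=\{2^{n/2}\psi(2^n\cdot-k):\ \psi\in\Psi,\ n,k\in\Z\}.
$$
Its {\em optimal bounds} $A(\Psi)$ and $B(\Psi)$ are the infimum and the supremum of $\sum_{\varphi\in X(\Psi)}\abs{\innerp{f,\varphi}}^2$ over $\|f\|_2=1$, and $X(\Psi)$ is a {\em frame} if $0<A(\Psi)\leq B(\Psi)<\infty$. We put
$$
\rho(\Psi):=\frac{B(\Psi)}{A(\Psi)}-1,
$$
with $\rho(\Psi):=\infty$ if $X(\Psi)$ is not a frame. The frame is {\em tight} if $\rho(\Psi)=0$. In general, $\rho(\Psi)$ controls the error made when a multiple of the frame is used as its dual. The Fourier transform is $\hat f(\omega):=\int_\R f(x)e^{-i\omega x}dx$. We write $Y\lesssim Z$ if $Y\leq CZ$ with an absolute constant $C$, and $Y\asymp Z$ if $Y\lesssim Z\lesssim Y$.

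Let $j_m\in\{0,1\}$ be the parity of $m$ and let $\sinc x:=(\sin x)/x$. The {\em B-spline framelets} of order $m$ are given by
\begin{equation}\label{eq:psi}
\hat\psi_\ell^{(m)}(\omega)=e^{-ij_m\omega/2}\sqrt{\binom m\ell}\Big(\frac{i\omega}{4}\Big)^{\ell}\sinc^{m-\ell}\Big(\frac\omega2\Big)\sinc^{2\ell}\Big(\frac\omega4\Big),\qquad 1\leq\ell\leq m.
\end{equation}
Ron and Shen \cite{RonShen97} proved that they generate a tight frame. Shen and Xu \cite{ShenXu} compared them with the set $G^{(m)}:=\{G_1^{(m)},\ldots,G_m^{(m)}\}$ of Gaussian derivatives defined by
\begin{equation}\label{eq:G}
\hat G_\ell^{(m)}(\omega)=e^{-ij_m\omega/2}\sqrt{\binom m\ell}\Big(\frac{i\omega}{4}\Big)^{\ell}\exp\Big(-\Big(m-\frac\ell2\Big)\frac{\omega^2}{24}\Big).
\end{equation}
They showed that $X(G^{(m)})$ is a frame for large $m$, and their estimates give
\begin{equation}\label{eq:SX}
\rho(G^{(m)})\lesssim\frac{(\ln m)^{5/2}}{m^{1/2}},\qquad
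\max_{1\leq\ell\leq m}\|\psi_\ell^{(m)}-G_\ell^{(m)}\|_\infty\lesssim\frac{(\ln m)^{5/2}}{m^{3/2}}.
\end{equation}
From computations for $2\leq m\leq 8$, they also suggested that the frame property holds from $m=2$ on.

We know of no improvement of \eqref{eq:SX} in the literature. The convergence of B-splines to the Gaussian (see \cite{Unser92}) has since been used by Christensen, Kim and Kim \cite{CKK} in a similar perturbation argument for Gabor frames. Nearly tight frames of Mexican hat type have long been obtained by refining the set of scales, either with several voices per octave \cite[Chapter 3]{Daubechies} or with a dilation factor close to $1$ \cite{GellerMayeli}. Our question is what can be achieved with dyadic scales and one Gaussian. Let
$$
g_\sigma(x):=\frac{1}{\sqrt{2\pi}\,\sigma}e^{-x^2/(2\sigma^2)},\qquad
V_{m,\sigma}:=\operatorname{span}_{\C}\{g_\sigma',g_\sigma'',\ldots,g_\sigma^{(m)}\},
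$$
and
$$
\rho_m:=\inf\{\rho(\Psi):\ \sigma>0,\ \Psi\subset V_{m,\sigma}\text{ finite}\}.
$$
Our main result, Theorem \ref{th:main}, is that
\begin{equation}\label{eq:kappa}
\rho_m\asymp\kappa^m,\qquad
\kappa:=\prod_{j\geq0}\Big(\frac{1-2^{-2j-1}}{1+2^{-2j-1}}\Big)^2
=\frac{\sum_{n\in\Z}(-1)^n2^{-n^2}}{\sum_{n\in\Z}2^{-n^2}}=0.05689\ldots.
\end{equation}
The two expressions for $\kappa$ agree by Jacobi's triple product identity.

The sections are arranged in the following way. Section 2 contains two general estimates of frame bounds. In Section 3 we prove that $X(G^{(m)})$ is a frame for all $m\geq2$, and that the two quantities in \eqref{eq:SX} have the exact orders $m^{-1}$ and $m^{-3/2}$. A faster rate therefore requires other generators. In Section 4 we show that consecutive derivatives of one Gaussian, with new weights, give $\rho\lesssim r^m$ for any $r\in[3/5,3/4]$. Section 5 proves \eqref{eq:kappa} and, for large odd $m$, the more precise estimate
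$$
5.9\,\kappa^{m+1}\leq\rho_m\leq 6.1\,\kappa^{m+1}.
$$
All our constructions work with a width $\sigma\asymp\sqrt m$, as in \eqref{eq:G}. Sections 3, 4 and 5 can be read independently.

\section{Properties of frame bounds}

In this section, $\Psi$ is a finite set of Schwartz functions with $\hat\psi(0)=0$ for all $\psi\in\Psi$. Set $K_\Psi(\xi,\eta):=\sum_{\psi\in\Psi}\hat\psi(\xi)\overline{\hat\psi(\eta)}$ and, for $\omega\neq0$,
$$
C_\Psi(\omega):=\sum_{n\in\Z}K_\Psi(2^n\omega,2^n\omega),\qquad
\Delta_\Psi:=\sup_{\omega\neq0}\sum_{n\in\Z}\sum_{k\neq0}\abs{K_\Psi(2^n\omega,2^n\omega+2k\pi)}.
$$
The function $C_\Psi$ is continuous. Since $\sum_n\abs{\hat\psi(2^n\omega)}$ and $\sum_k\abs{\hat\psi(\omega+2k\pi)}$ are bounded, $C_\Psi$ is bounded and $\Delta_\Psi<\infty$.

The first lemma is known (see \cite{Daubechies,ChuiShi,RonShen97}). We include a proof of the form that we use. Its last step is the averaging over translations of \cite{Laugesen}.

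\begin{lem}\label{le:bounds}
We have
$$
\inf C_\Psi-\Delta_\Psi\leq A(\Psi)\leq\inf C_\Psi,\qquad
\sup C_\Psi\leq B(\Psi)\leq\sup C_\Psi+\Delta_\Psi.
$$
\end{lem}
\begin{proof}
For $f\in L_2(\R)$, periodization and Parseval's identity give
\begin{multline}\label{eq:per}
\sum_{k}\abs{\innerp{f,2^{n/2}\psi(2^n\cdot-k)}}^2\\
=\frac{2^n}{2\pi}\int_{-\pi}^{\pi}\Big|\sum_k\hat f(2^n(\xi+2k\pi))\overline{\hat\psi(\xi+2k\pi)}\Big|^2d\xi.
\end{multline}
Expanding the square and summing over $\psi$ and $n$, we get
$$
2\pi\sum_{\varphi\in X(\Psi)}\abs{\innerp{f,\varphi}}^2
=\sum_{n,k}\int_\R\overline{\hat f(\omega)}\hat f(\omega+2^{1-n}k\pi)K_\Psi(2^n\omega,2^n\omega+2k\pi)\,d\omega.
$$
The terms with $k=0$ add up to $\int C_\Psi\abs{\hat f}^2$. By $2\abs{yz}\leq\abs y^2+\abs z^2$ and the symmetry of $\abs{K_\Psi}$, the moduli of the other terms add up to at most $\Delta_\Psi\|\hat f\|_2^2$. This gives the two inequalities involving $\Delta_\Psi$.

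Now replace $f$ by $f(\cdot-y)$. The term with index $(n,k)$ is multiplied by $e^{-i2^{1-n}k\pi y}$. Averaging over $\abs y\leq Y$ and letting $Y\to\infty$ removes the terms with $k\neq0$, by dominated convergence. Hence $A(\Psi)\|\hat f\|_2^2\leq\int C_\Psi\abs{\hat f}^2\leq B(\Psi)\|\hat f\|_2^2$ for all $f$, which gives the other two inequalities.
\end{proof}

\begin{lem}\label{le:alias}
Let $a\geq1/100$ and suppose that $K_\Psi(\omega,\omega)\leq Ma\omega^2e^{-a\omega^2}$ for all $\omega\in\R$. Then $\Delta_\Psi\lesssim Mae^{-\pi^2a}$.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality,
$$
\abs{K_\Psi(\xi,\xi+2k\pi)}\leq Me^{-a\pi^2k^2}\Big[a\abs\xi\,\abs{\xi+2k\pi}\,e^{-a(\xi+k\pi)^2}\Big].
$$
Fix $k\neq0$ and sum the bracket over $\xi=2^n\omega$, $n\in\Z$. The terms with $\abs\xi\leq2\pi\abs k$ contribute at most $16\pi^2ak^2$. For the other terms the bracket is at most $2a\xi^2e^{-a\xi^2/4}$, so they contribute at most an absolute constant. Thus $\Delta_\Psi\lesssim M\sum_{k\geq1}(1+ak^2)e^{-a\pi^2k^2}\lesssim Mae^{-\pi^2a}$.
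\end{proof}

For a continuous function $F$ on $(0,\infty)$ with $F(s)=O(\min\{s,1/s\})$, we write
$$
S[F](s):=\sum_{n\in\Z}F(4^ns).
$$
This function is continuous and invariant under $s\mapsto4s$, hence bounded. If $K_\Psi(\omega,\omega)=F(\sigma^2\omega^2)$, then $C_\Psi(\omega)=S[F](\sigma^2\omega^2)$. With $\tau:=\pi/\ln2$, the Fourier expansion in the variable $\ln s$ is
\begin{equation}\label{eq:poisson}
S[F](s)=\frac1{\ln4}\sum_{k\in\Z}s^{-i\tau k}\int_0^\infty F(y)y^{i\tau k-1}dy,
\end{equation}
valid whenever the series converges absolutely.

\section{The asymptotic property of the system $X(G^{(m)})$}

\subsection{The frame bounds}
The proof in \cite{ShenXu} treats $X(G^{(m)})$ as a perturbation of the B-spline tight frame. We work with $X(G^{(m)})$ directly. Let $\alpha$ and $\beta$ be the minimum and the maximum of
$$
W(s):=\frac32\sum_{n\in\Z}(4^ns)^2e^{-4^ns}=\frac{3}{2\ln4}\sum_{k\in\Z}\Gamma(2+i\tau k)s^{-i\tau k}.
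$$
Since $\Gamma$ has no zeros, $\alpha<\beta$. The formula $\abs{\Gamma(2+iy)}^2=(1+y^2)\pi y/\sinh\pi y$ gives $\alpha\approx1.039$ and $\beta\approx1.125$.

\begin{thm}\label{th:G}
The system $X(G^{(m)})$ is a frame for every $m\geq2$, and so is its subsystem $X(\{G_1^{(m)},G_2^{(m)}\})$. As $m\to\infty$,
\begin{equation}\label{eq:AB}
A(G^{(m)})=1+\frac\alpha m+O(m^{-2}),\qquad B(G^{(m)})=1+\frac\beta m+O(m^{-2}).
\end{equation}
In particular, $m\rho(G^{(m)})\to\beta-\alpha>0$.
\end{thm}

The proof uses an elementary lemma.

\begin{lem}\label{le:h}
Let $h(t):=e^{-4t}+3te^{-2t}$ for $t\geq0$. Then $h(t)\leq e^{-t/2}$ and, for $m\geq4$,
$$
\Big|h(t)^m-e^{-mt}-\frac32mt^2e^{-mt}\Big|\lesssim(mt^3+m^2t^4)e^{-mt/4}.
$$
\end{lem}
\begin{proof}
Since $8-14t+9t^2>0$, we have
$$
e^{2t}h(t)=e^{-2t}+3t\leq1+t+2t^2\leq1+\tfrac32t+\tfrac98t^2+\tfrac9{16}t^3\leq e^{3t/2}.
$$
The function $d(t):=h(t)-e^{-t}$ is bounded and equals $\frac32t^2+O(t^3)$ near $0$. So $\abs d\lesssim t^2$ and $\abs{d-\frac32t^2e^{-t}}\lesssim t^3$ on $[0,\infty)$. Taylor's formula for $x\mapsto x^m$ at $x=e^{-t}$ gives
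$$
\abs{h^m-e^{-mt}-me^{-(m-1)t}d}\leq m^2d^2e^{-(m-2)t/2},
$$
and the second claim follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:G}}]
We begin with \eqref{eq:AB}. Put $t:=\omega^2/48$. By \eqref{eq:G}, the binomial theorem and Lemma \ref{le:h},
$$
K_{G^{(m)}}(\omega,\omega)=h(t)^m-e^{-4mt}\leq3mte^{-2t}h(t)^{m-1}\leq3mte^{-mt/2}.
$$
Lemma \ref{le:alias} with $a=m/96$ and $M=6$ gives $\Delta_{G^{(m)}}\lesssim me^{-\pi^2m/96}$. With $s:=mt$ and $m\geq4$, Lemma \ref{le:h} also gives
$$
K_{G^{(m)}}(\omega,\omega)=(e^{-s}-e^{-4s})+\frac{3}{2m}s^2e^{-s}+O\big(m^{-2}(s^3+s^4)e^{-s/4}\big).
$$
Replace $s$ by $4^ns$ and sum over $n$. The first term telescopes to $1$, so
$$
C_{G^{(m)}}(\omega)=1+\frac{W(s)}{m}+O(m^{-2})
$$
uniformly in $\omega\neq0$. Now \eqref{eq:AB} follows from Lemma \ref{le:bounds}.

Next, fix any $m\geq2$. The upper frame bound is finite by Lemma \ref{le:bounds}. For the lower bound, we combine the first two generators so that the term $k=-1$ in \eqref{eq:per} cancels. Let
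$$
E_m(\omega):=\omega e^{-(2m-1)\omega^2/48},\qquad u(\omega):=\omega e^{\omega^2/48}.
$$
Both functions are odd, and $\hat G_\ell^{(m)}$ is a nonzero multiple of $e^{-ij_m\omega/2}E_mu^{\ell-1}$. For $\xi\in I:=[\pi/2,\pi]$ put $\xi_k:=\xi+2k\pi$. Given $f\in L_2(\R)$, define elements of $L_2(\Z\times\{\pm1\}\times I)$ by
$$
f_k(n,\epsilon,\xi):=(-1)^{kj_m}2^{n/2}\hat f(\epsilon2^n\xi_k),\qquad
Y_\ell:=\sum_{k\in\Z}E_m(\xi_k)u(\xi_k)^{\ell-1}f_k.
$$
For fixed $k$ the intervals $\pm2^n(I+2k\pi)$ have disjoint interiors, and for $k=0$ they cover $\R\setminus\{0\}$. Hence $\|f_k\|\leq\|f_0\|=\|\hat f\|_2$. Restricting the integral in \eqref{eq:per} to $I\cup(-I)$, we see that it is enough to bound $\|Y_1\|+\|Y_2\|$ from below by a positive multiple of $\|\hat f\|_2$. Consider
$$
Y:=\frac{Y_2+u(2\pi-\xi)Y_1}{E_m(\xi)\,(u(\xi)+u(2\pi-\xi))}=f_0+\sum_{k\neq0,-1}\nu_kf_k,
$$
where
$$
\nu_k(\xi):=\frac{E_m(\xi_k)}{E_m(\xi)}\cdot\frac{u(\xi_k)+u(2\pi-\xi)}{u(\xi)+u(2\pi-\xi)}.
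$$
The coefficients of $Y_1$ and $Y_2$ in $Y$ are bounded on $I$. It therefore suffices to prove that $\sum_{k\neq0,-1}\max_I\abs{\nu_k}<1$.

Since $\abs{\xi_k}\geq\xi$, we have $\abs{E_m(\xi_k)/E_m(\xi)}\leq\abs{E_2(\xi_k)/E_2(\xi)}$. The function $E_2$ is log-concave on $I$ and exceeds $1.34$ at both endpoints, hence on all of $I$. By convexity, $u(\xi)+u(2\pi-\xi)\geq2u(\pi)>7.7$. Thus $\abs{\nu_k(\xi)}\leq\mu(\abs{\xi_k})$, where
$$
\mu(y):=\frac1{1.34}\Big(ye^{-y^2/16}+\frac{y^2}{7.7}e^{-y^2/24}\Big).
$$
This function decreases for $y\geq5$, and $\mu(y+2\pi)\leq\mu(y)/2$ for $y\geq9\pi/2$. Also, $\abs{\xi_k}\geq(2k+\frac12)\pi$ for $k\geq1$ and $\abs{\xi_k}\geq(2\abs k-1)\pi$ for $k\leq-2$. Therefore
$$
\sum_{k\neq0,-1}\max_I\abs{\nu_k}\leq\mu(\tfrac{5\pi}2)+\mu(3\pi)+4\mu(\tfrac{9\pi}2)<0.59+0.25+0.02<1,
$$
as required.
\end{proof}

\subsection{The distance to the B-spline framelets}
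The logarithmic factor in the second estimate of \eqref{eq:SX} can be removed, and the power of $m$ cannot be improved.

\begin{thm}\label{th:dist}
For all sufficiently large $m$,
$$
\max_{1\leq\ell\leq m}\|\psi_\ell^{(m)}-G_\ell^{(m)}\|_\infty
\asymp\Big\|\Big(\sum_{\ell=1}^m\abs{\psi_\ell^{(m)}-G_\ell^{(m)}}^2\Big)^{1/2}\Big\|_\infty\asymp m^{-3/2}.
$$
\end{thm}
\begin{proof}
Consider the vectors
$$
\mathbf a:=\big(\sinc\tfrac\omega2,\ \tfrac\omega4\sinc^2\tfrac\omega4\big),\qquad
\mathbf g:=\big(e^{-\omega^2/24},\ \tfrac\omega4e^{-\omega^2/48}\big).
$$
In the Euclidean norm, $\abs{\mathbf a-\mathbf g}\lesssim\omega^4$, $\abs{\mathbf a}=\abs{\sinc(\omega/4)}$ and $\abs{\mathbf g}^2=h(\omega^2/48)\leq e^{-\omega^2/96}$. So $\max\{\abs{\mathbf a},\abs{\mathbf g}\}\leq(1+c\omega^2)^{-1/2}$ for some absolute $c>0$. By \eqref{eq:psi}, \eqref{eq:G} and telescoping,
\begin{align*}
D_m(\omega):=\Big(\sum_{\ell=1}^m\abs{\hat\psi_\ell^{(m)}(\omega)-\hat G_\ell^{(m)}(\omega)}^2\Big)^{1/2}
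&\leq\abs{\mathbf a^{\otimes m}-\mathbf g^{\otimes m}}\\
&\lesssim m\omega^4(1+c\omega^2)^{-(m-1)/2}.
\end{align*}
For $m\geq9$, Bernoulli's inequality now gives
\begin{equation}\label{eq:dom}
mD_m(y/\sqrt m)\lesssim y^4(1+cy^2/9)^{-4}.
\end{equation}
Hence $\int D_m\lesssim m^{-3/2}$, and Fourier inversion yields the upper bounds.

For the lower bounds, take $\ell=2$ and substitute $\omega=y/\sqrt m$ in the inversion formula. By $\ln\sinc x=-x^2/6-x^4/180+O(x^6)$, \eqref{eq:dom} and dominated convergence,
$$
m^{3/2}\big(\psi_2^{(m)}-G_2^{(m)}\big)\Big(\frac{j_m}2\Big)\longrightarrow
\frac1{2\pi}\int_\R\frac{y^2}{16\sqrt2}\cdot\frac{y^4}{2880}\,e^{-y^2/24}dy,
$$
and this limit is positive.
\end{proof}

\section{Exponentially tight Gaussian frames}

By Theorem \ref{th:G}, the generators \eqref{eq:G} cannot do better than the order $1/m$. We now keep the width of the Gaussian the same for all derivatives, and choose the weights so that the sum $C_\Psi$ telescopes up to an exponentially small remainder.

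\begin{thm}\label{th:exp}
Let $3/5\leq r\leq3/4$, $\sigma^2\geq1/12$ and
$$
\Psi:=\{c_\ell\,\sigma^\ell g_\sigma^{(\ell)}:\ 1\leq\ell\leq m\},\qquad
c_\ell:=\Big(\frac{r^\ell-(4r-3)^\ell}{\ell!}\Big)^{1/2}.
$$
Then
$$
1-12r^m-\Delta_\Psi\leq A(\Psi)\leq B(\Psi)\leq1+\Delta_\Psi,\qquad
\Delta_\Psi\lesssim\sigma^2e^{-\pi^2(1-r)\sigma^2}.
$$
In particular, for all sufficiently large $m$,
\begin{enumerate}
\item[(i)] $\rho(\Psi)\lesssim r^m$ whenever $\sigma^2\geq m/7$;
\item[(ii)] $\rho(\Psi)\lesssim0.74^m$ when $\sigma^2=m/12$ and $r=5/8$.
\end{enumerate}
\end{thm}
\begin{proof}
The $c_\ell$ are real because $\abs{4r-3}\leq r$. With $s:=\sigma^2\omega^2$,
\begin{equation}\label{eq:dog}
K_\Psi(\omega,\omega)=e^{-s}\sum_{\ell=1}^mc_\ell^2s^\ell
=e^{-(1-r)s}-e^{-4(1-r)s}-\sum_{\ell>m}c_\ell^2s^\ell e^{-s}.
\end{equation}
This is at most $3(1-r)se^{-(1-r)s}$, so Lemma \ref{le:alias} with $a=(1-r)\sigma^2$ gives the estimate of $\Delta_\Psi$. The function $s^\ell e^{-s}$ is unimodal in $\ln s$. Comparing a sum with an integral, we get
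$$
\sum_{n\in\Z}(4^ns)^\ell e^{-4^ns}\leq\ell^\ell e^{-\ell}+\frac{(\ell-1)!}{\ln4}\leq2\,\ell!.
$$
When \eqref{eq:dog} is summed over the scales, the difference of exponentials telescopes to $1$. Hence $0\leq1-C_\Psi\leq4\sum_{\ell>m}r^\ell\leq12r^m$, and Lemma \ref{le:bounds} gives the frame bounds.

For (i), note that $\ln(1/r)\leq1.3(1-r)$ on $[3/5,3/4]$, so that $\Delta_\Psi\lesssim e^{-9.1(1-r)\sigma^2}\leq r^m$. For (ii), note that $e^{-\pi^2/32}<0.735$.
\end{proof}

\begin{remark}
For $r>3/5$ all the weights are positive, so every derivative of order $1,\ldots,m$ occurs. For $r=3/5$ only the odd orders remain. The variance $m/12$ in (ii) is that of the B-spline of order $m$. Expanding a difference of Gaussians in derivatives of one Gaussian, as in \eqref{eq:dog}, is an idea from the multiscale Hermite transform in image analysis (see \cite{Silvan}).
\end{remark}

\section{The tightest Gaussian frames}

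We now allow linear combinations of the derivatives and find the best possible rate. Let $H_\ell(y):=(-1)^\ell e^{y^2}\frac{d^\ell}{dy^\ell}e^{-y^2}$ be the Hermite polynomials, and let $\kappa$ be as in \eqref{eq:kappa}.

\begin{thm}\label{th:main}
We have $\rho_m\asymp\kappa^m$ for all $m\geq1$. More precisely, the following statements hold for all sufficiently large odd $m$.
\begin{enumerate}
\item[(i)] Let $\sigma^2\geq3m/5$, and let $c_{m,\ell}>0$ be given by \eqref{eq:cml} below. The set
\begin{equation}\label{eq:hermite}
\Psi=\{c_{m,\ell}H_\ell(\cdot/\sigma)\,g_\sigma:\ \ell=1,3,\ldots,m\}\subset V_{m,\sigma}
\end{equation}
satisfies $\rho(\Psi)\leq6.1\,\kappa^{m+1}$. There is also a single real-valued function $\psi\in V_{m,\sigma}$ with $\rho(\{\psi\})\leq6.1\,\kappa^{m+1}$.
\item[(ii)] For every $\sigma>0$ and every finite set $\Psi\subset V_{m,\sigma}$, we have $\rho(\Psi)\geq5.9\,\kappa^{m+1}$.
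\end{enumerate}
\end{thm}

By Section 2, the task is to approximate the constant $1$ by $S[F]$, where $F(s)=P(s)e^{-s}$ and $P$ is a polynomial of degree at most $m$ that vanishes at $0$ and is nonnegative on $[0,\infty)$. We construct $F$ from a power of a Blaschke product, and then show that the error nearly equioscillates. Until the last step of the proof, $m$ is odd and $N:=m+1$.

\subsection{Construction of the generators}
Let
$$
b(p):=\prod_{n\geq1}\frac{4^n-p}{4^n+p}\ \prod_{n\leq0}\frac{p-4^n}{p+4^n}.
$$
This function is meromorphic in $\C\setminus\{0\}$ and real on the real axis. Its poles are the points $-4^n$, $n\in\Z$, and they are simple. From the definition,
\begin{equation}\label{eq:sym}
b(4p)=-b(p),\qquad b(-p)=1/b(p).
\end{equation}
Put $q_j:=2^{-2j-1}$. Pairing the factors $n=j+1$ and $n=-j$ gives
$$
b(2e^{i\theta})=\prod_{j\geq0}\frac{1-2q_j\cos\theta+q_j^2}{1+2q_j\cos\theta+q_j^2}.
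$$
This even function of $\theta$ increases strictly on $[0,\pi]$, from $\kappa$ to $1/\kappa$. Hence
\begin{equation}\label{eq:circle}
\abs{b(p)}\leq1/\kappa\qquad\text{for }\abs p=2\cdot4^n,\ n\in\Z.
\end{equation}
Near the maximum we have $b(-2e^{i\theta})=\kappa^{-1}\exp(-\gamma\theta^2/2+O(\theta^4))$, where
\begin{equation}\label{eq:gamma}
\gamma:=\sum_{j\geq0}\Big(\frac{2q_j}{(1-q_j)^2}+\frac{2q_j}{(1+q_j)^2}\Big)\in(5.13,\,5.14).
\end{equation}
Indeed, the first four terms add up to $5.1251\ldots$ and the others to $0.0104\ldots$. By Laplace's method,
\begin{equation}\label{eq:Z}
Z_N:=\frac1{2\pi}\int_{-\pi}^\pi b(2e^{i\theta})^Nd\theta=\frac{\kappa^{-N}}{\sqrt{2\pi\gamma N}}\,(1+o(1)).
\end{equation}
We define
\begin{equation}\label{eq:F}
F_N(s):=-\frac1{Z_N}\Res_{p=-1}\frac{e^{ps}b(p)^N}{p}.
\end{equation}

The next lemma shows that $F_N$ is a sum of squares. To state it, let $v_n:=(4^n-1)/(4^n+1)$ and
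$$
\Pi(z):=\prod_{n\geq1}\frac{1-v_n^2z^2}{v_n^2-z^2}=\prod_{n\geq1}\Big(v_n^2+\frac{1-v_n^4}{v_n^2-z^2}\Big),\qquad\abs z<\frac35.
$$
The product converges locally uniformly. Each factor is a power series in $z^2$ with positive coefficients and with constant term greater than $1$. So $\Pi$ is a power series in $z^2$ with positive coefficients. For odd $\ell\leq m$ we can therefore define $c_{m,\ell}>0$ by
\begin{equation}\label{eq:cml}
c_{m,\ell}^2:=\frac{2\,d_{m-\ell}}{2^\ell\,\ell!\,Z_N},\qquad\text{where}\quad
\sum_{j\geq0}d_jz^j:=\frac{\Pi(z)^N}{\sqrt{1-z^2}}.
\end{equation}

\begin{lem}\label{le:sos}
For $s\geq0$,
\begin{equation}\label{eq:sos}
F_N(s)=e^{-s}\sum_{\ell=1,3,\ldots,m}c_{m,\ell}^2H_\ell(\sqrt s)^2.
\end{equation}
Thus $F_N(s)=P_N(s)e^{-s}$, where $P_N$ is a polynomial of degree $m$ with $P_N(0)=0$ and $P_N\geq0$ on $[0,\infty)$. Moreover, $F_N(s)\lesssim\sqrt N\,se^{-s/2}$.
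\end{lem}
\begin{proof}
Substitute $p=(z-1)/(z+1)$, so that $p=-1$ corresponds to $z=0$. The factor of $b$ with $n=0$ becomes $-1/z$. For $n\geq1$, the factors with indices $n$ and $-n$ become $(1+v_nz)/(v_n+z)$ and $(1-v_nz)/(v_n-z)$. Hence
$$
b(p)=-\frac{\Pi(z)}{z},\qquad\frac{dp}{p}=-\frac{2\,dz}{1-z^2},\qquad e^{ps}=e^{-s}e^{2sz/(1+z)}.
$$
Since $N=m+1$ is even, $F_N(s)$ equals $2e^{-s}/Z_N$ times the coefficient of $z^m$ in
$$
\frac{\Pi(z)^N}{\sqrt{1-z^2}}\cdot\frac{e^{2sz/(1+z)}}{\sqrt{1-z^2}}.
$$
Mehler's formula (see \cite{Szego}), taken on the diagonal, states that
$$
\frac{e^{2y^2z/(1+z)}}{\sqrt{1-z^2}}=\sum_{\ell\geq0}\frac{H_\ell(y)^2}{2^\ell\,\ell!}z^\ell,\qquad\abs z<1.
$$
As $d_j=0$ for odd $j$, this proves \eqref{eq:sos}. The claims on $P_N$ follow because $H_\ell$ is odd for odd $\ell$.

The circle $\abs z=1/3$ corresponds to the circle with diameter $[-2,-1/2]$ in the $p$-plane. The only pole inside this circle is $-1$. On the circle, the positivity of the coefficients of $\Pi$ and \eqref{eq:circle} give
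$$
\abs{b(p)}\leq3\Pi(1/3)=\abs{b(-1/2)}\leq1/\kappa.
$$
Writing \eqref{eq:F} as an integral over this circle and using \eqref{eq:Z}, we obtain $\abs{F_N(s)}+\abs{F_N'(s)}\lesssim\sqrt Ne^{-s/2}$. Together with $F_N(0)=0$, this gives the last claim.
\end{proof}

\subsection{The oscillation of the error}
Two more lemmas are needed. The first describes $1-S[F_N]$, and the second limits the number of sign changes that a competitor can produce.

\begin{lem}\label{le:osc}
There are continuous functions $\lambda$ and $\Theta$ on $[1,4]$, independent of $N$, such that $2.98<\lambda<3.04$, $\Theta$ is strictly increasing, $\Theta(4)-\Theta(1)=\pi$, and
$$
1-S[F_N](Nx)=\kappa^N\Big(\lambda(x)\sin\Big(N\Theta(x)+\frac\pi4\Big)+o(1)\Big)
$$
uniformly for $x\in[1,4]$, as $N\to\infty$ through even integers.
\end{lem}
\begin{proof}
We write the error as a contour integral and evaluate it by stationary phase. Let
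$$
U(p):=\sum_{n\in\Z}\frac{2\cdot4^n}{\abs{p+4^n}^2}.
$$
Since $\abs{p-4^n}^2=\abs{p+4^n}^2-4^{n+1}\re p$ and $1+y\leq e^y$, we have
\begin{equation}\label{eq:U}
\abs{b(p)}\leq\exp(-U(p)\re p),\qquad p\notin(-\infty,0].
\end{equation}
The term $n=-2$ shows that $U(p)\geq8$ for $\abs p=1/16$. In the sector $\pi/2\leq\arg p\leq3\pi/4$, the function $\abs pU(p)$ is continuous and invariant under $p\mapsto4p$, hence bounded. So we can fix $T>1$ such that $U\leq1/2$ on the ray $\{iT+ye^{3\pi i/4}:y\geq0\}$. Let $\mathcal C_+$ consist of the quarter circle from $1/16$ to $i/16$, the segment from $i/16$ to $iT$, and this ray. Let $\mathcal C$ be the union of $\mathcal C_+$ and its reflection in the real axis, oriented upwards.

Fix $s>0$. By \eqref{eq:sym}, the residue of $e^{ps}b(p)^N/p$ at $-4^n$ is $-Z_NF_N(4^ns)$. Apply the residue theorem to the part of the annulus $2\cdot4^{-L}<\abs p<2\cdot4^L$ that lies to the left of $\mathcal C$, and let $L\to\infty$. On the outer arc, $\re p\leq-\abs p/2$ for large $L$, so its contribution tends to $0$ by \eqref{eq:circle}. The counterclockwise integral over the inner circle tends to $2\pi iZ_N$, by \eqref{eq:sym} and the definition of $Z_N$. Therefore
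\begin{equation}\label{eq:contour}
Z_N\big(1-S[F_N](s)\big)=\frac1{2\pi i}\int_{\mathcal C}e^{ps}b(p)^N\frac{dp}p
=\frac1\pi\im\int_{\mathcal C_+}e^{ps}b(p)^N\frac{dp}p.
\end{equation}

Now let $s=Nx$ with $1\leq x\leq4$. By \eqref{eq:U}, $\abs{e^{px}b(p)}\leq e^{-\abs{\re p}/2}$ on the quarter circle and on the ray. These two parts contribute $O(1/N)$ to the last integral.

On the imaginary axis we have $b(it)=e^{-i\phi(t)}$, $t>0$, with a smooth real function $\phi$. Logarithmic differentiation gives
$$
\phi'(t)=\sum_{n\in\Z}\frac{2\cdot4^n}{16^n+t^2}=U(it),\qquad
w(t):=-t^2\phi''(t)=\sum_{n\in\Z}\frac{4(4^nt)^3}{(1+(4^nt)^2)^2}.
$$
Thus $\phi''<0$, $\phi'(1/16)\geq8$ and $\phi'(T)\leq1/2$. For $x\in[1,4]$, the phase $xt-\phi(t)$ therefore has exactly one critical point $t(x)$. This point is a nondegenerate minimum, and it stays in a compact subset of $(1/16,T)$. Put $\Theta(x):=xt(x)-\phi(t(x))$. The stationary phase formula \cite[Section 7.7]{Hormander} near $t(x)$, and one integration by parts away from it, give
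$$
\int_{1/16}^Te^{iN(xt-\phi(t))}\frac{dt}t=\sqrt{\frac{2\pi}{Nw(t(x))}}\;e^{i(N\Theta(x)+\pi/4)}+O\Big(\frac1N\Big)
$$
uniformly in $x$. By \eqref{eq:Z} and \eqref{eq:contour}, the asymptotic formula of the lemma holds with
$$
\lambda(x):=2\sqrt{\gamma/w(t(x))}.
$$

We finally check the properties of $\Theta$ and $\lambda$. We have $\Theta'(x)=t(x)>0$. Since $\phi'(t/4)=4\phi'(t)$, we have $t(4)=t(1)/4$, and so
$$
\Theta(4)-\Theta(1)=\int_{t(1)/4}^{t(1)}\phi'(t)\,dt=\int_0^\infty\frac{2\,dy}{1+y^2}=\pi.
$$
For imaginary $z$, Euler's beta integral gives
$$
\int_0^\infty\frac{4y^3}{(1+y^2)^2}\,y^{z-1}dy=\frac{\pi(1+z)}{\cos(\pi z/2)}.
$$
Hence, by \eqref{eq:poisson},
$$
\Big|\frac{\ln4}{\pi}\,w(t)-1\Big|\leq2\sum_{k\geq1}\frac{\sqrt{1+\tau^2k^2}}{\cosh(\pi\tau k/2)}<0.0151.
$$
Here the term $k=1$ contributes $0.01502\ldots$ and the others less than $3\cdot10^{-5}$ in total. Since $\pi/\ln4=2.2661\ldots$, we get $2.23<w<2.31$. With \eqref{eq:gamma}, this gives $2.98<\lambda<3.04$.
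\end{proof}

\begin{lem}\label{le:zeros}
Let $F(s)=Q(s)e^{-s}$, where $Q$ is a real polynomial of degree at most $m$ with $Q(0)=0$. There are no points $0<s_1<\cdots<s_N<4s_1$ at which $S[F]$ takes nonzero values of alternating signs.
\end{lem}
\begin{proof}
Suppose that such points exist. Choose $L_0$ such that
$$
\sum_{\abs n>L_0}\abs{F(4^ns_j)}<\abs{S[F](s_j)},\qquad1\leq j\leq N,
$$
and put $S_L(s):=\sum_{\abs n\leq L+L_0}F(4^ns)$. For $\abs k\leq L$, the sum $S_L(4^ks_j)$ contains all the terms $F(4^ns_j)$ with $\abs n\leq L_0$. It therefore has the sign of $S[F](s_j)$. Since $N$ is even, these signs alternate along all $N(2L+1)$ points $4^ks_j$. So $S_L$ has at least $N(2L+1)-1$ positive zeros.

By induction and Rolle's theorem, a sum of $J$ real exponentials with real polynomial coefficients of degree at most $m-1$ either vanishes identically or has at most $mJ-1$ real zeros (see \cite[Part V, Problem 75]{PolyaSzego}). Applied to $S_L(s)/s$, this gives $N(2L+1)\leq m(2L+2L_0+1)$. Since $N=m+1$, this is false for large $L$.
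\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:main}}]
We first prove (i). The Fourier transform of $H_\ell(\cdot/\sigma)g_\sigma$ is $(-i)^\ell H_\ell(\sigma\omega)e^{-\sigma^2\omega^2/2}$. For odd $\ell$ it vanishes at $0$, so the set \eqref{eq:hermite} lies in $V_{m,\sigma}$. By Lemma \ref{le:sos},
\begin{equation}\label{eq:diag}
K_\Psi(\omega,\omega)=F_N(\sigma^2\omega^2),
\end{equation}
and Lemma \ref{le:alias} applies with $a=\sigma^2/2$ and $M\lesssim\sqrt N$. Since $e^{-3\pi^2/10}<0.052<\kappa$, we get
$$
\Delta_\Psi\lesssim\sqrt N\,\sigma^2e^{-\pi^2\sigma^2/2}=o(\kappa^N)
$$
uniformly for $\sigma^2\geq3m/5$. The function $S[F_N]$ takes all its values on $[N,4N]$. Lemmas \ref{le:bounds} and \ref{le:osc} thus show that $A(\Psi)$ and $B(\Psi)$ differ from $1$ by at most $(3.04+o(1))\kappa^N$. Hence $\rho(\Psi)\leq6.1\,\kappa^N$ for large $N$.

This argument used only \eqref{eq:diag}, so it remains to find a single function with the same property. Since $P_N\geq0$ on $[0,\infty)$, its positive zeros have even multiplicity. So $P_N$ is a positive constant times a product of factors $s+c^2$ with $c\in\R$, and $(s+\zeta^2)(s+\bar\zeta^2)$ with $\zeta\in\C$. For $s=y^2$ with $y\in\R$, these factors equal $\abs{iy+c}^2$ and $\abs{(iy+\zeta)(iy+\bar\zeta)}^2$. Thus $P_N(y^2)=\abs{R(iy)}^2$ for a real polynomial $R$ of degree $m$ with $R(0)=0$. The function $\psi:=R(\sigma\frac{d}{dx})g_\sigma$ is real-valued and belongs to $V_{m,\sigma}$, and $\Psi=\{\psi\}$ satisfies \eqref{eq:diag}.

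We turn to (ii). As $x$ runs through $[1,4)$, the number $N\Theta(x)+\pi/4$ runs through a half-open interval of length $N\pi$, which contains $N$ points of $\pi/2+\pi\Z$. By Lemma \ref{le:osc}, for large $N$ there are points $0<s_1<\cdots<s_N<4s_1$ at which $1-S[F_N]$ has alternating signs and modulus greater than $2.95\,\kappa^N$.

Suppose that $\rho(\Psi)<5.9\,\kappa^N$ for some $\sigma>0$ and some finite $\Psi\subset V_{m,\sigma}$. Write $A:=A(\Psi)$ and $B:=B(\Psi)$. The function $e^{\sigma^2\omega^2}K_\Psi(\omega,\omega)$ is a real polynomial in $\omega$ of degree at most $2m$ that vanishes at $0$. Hence
$$
\frac{K_\Psi(\omega,\omega)+K_\Psi(-\omega,-\omega)}{A+B}=F(\sigma^2\omega^2),\qquad F(s)=P(s)e^{-s},
$$
where $P$ is a real polynomial of degree at most $m$ with $P(0)=0$. By Lemma \ref{le:bounds} we have $A\leq C_\Psi\leq B$, so
$$
\abs{S[F]-1}\leq\frac{B-A}{B+A}\leq\frac{\rho(\Psi)}2<2.95\,\kappa^N.
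$$
Then $S[F-F_N]=(S[F]-1)+(1-S[F_N])$ takes nonzero values of alternating signs at $s_1,\ldots,s_N$. This contradicts Lemma \ref{le:zeros} and proves (ii).

Finally, $\rho_m$ is nonincreasing in $m$. So (i) and (ii) give $\rho_m\asymp\kappa^m$ for all large $m$ of either parity, and $\rho_m>0$ for all $m$. For $\Psi=\{\sigma g_\sigma'\}$, the number $\inf C_\Psi$ is positive and independent of $\sigma$, while $\Delta_\Psi\to0$ as $\sigma\to\infty$ by Lemma \ref{le:alias}. Thus $\rho_m\leq\rho_1<\infty$, which settles the finitely many remaining $m$.
\end{proof}

\begin{remark}
Several classical devices enter the proof. In the variable $\ln p$, the function $b$ is a rescaled Jacobi function $\operatorname{sn}$, as in Zolotarev's approximation problems (see \cite{Akhiezer}). Taking the principal part of a high power of such a function imitates the construction of Faber polynomials (see \cite{Widom}). Deducing positivity from a generating function, as in Lemma \ref{le:sos}, is a standard method for sums of orthogonal polynomials (see \cite{Askey}). The passage to one generator is a factorization of Fej\'er--Riesz type, and the proof of (ii) is the alternation argument of de la Vall\'ee Poussin.
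\end{remark}

\begin{remark}
Increasing $\sigma$ is equivalent to refining the lattice of translations. Theorem \ref{th:main} thus shows that neither oversampling nor additional generators from $V_{m,\sigma}$ can improve the order $\kappa^m$, and that no such frame is exactly tight. The lower bound concerns one Gaussian, and does not cover generators of several different widths. If only multiples of the individual derivatives $g_\sigma',\ldots,g_\sigma^{(m)}$ are allowed, Theorems \ref{th:exp} and \ref{th:main} place the infimum of $\rho$ between constant multiples of $\kappa^m$ and $(3/5)^m$. The best decay in this smaller class is therefore exponential as well, but we have not determined its base.
\end{remark}

\end{document}
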